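# Continuous Mechanisms for Every Convex One-Dimensional Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents have single-peaked preferences over one-dimensional allocations, and the feasible allocations form a closed convex set. Moulin (2017) showed that every such problem has an efficient, fair, and strongly group strategyproof rule, but obtained continuity only under further assumptions on the feasible set. I show that no further assumption is needed. The concave gains rules satisfy all of these axioms, including continuity, for every closed convex set and every benchmark allocation. When the benchmark is in the relative interior, a clock rule satisfies the same axioms and is also obviously strategyproof. I also characterize the compact sets, convex or not, on which efficiency and strategyproofness are compatible with every benchmark.

## 1 Introduction

Many collective decisions assign each participant a single number. A firm divides working hours among its partners. A grid operator sets the load drawn by each customer. A committee chooses one tax rate for everybody. Each participant has an ideal amount, her *peak*, and is worse off the further she is moved from it in either direction. What distinguishes these problems is the set of feasible allocations.

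Moulin (2017) proved a general possibility theorem for this model. Whenever the feasible set is closed and convex, there is a rule that is efficient, treats agents fairly, and cannot be manipulated by any coalition. His *uniform gains rule* starts from a benchmark allocation and moves each agent toward her peak. It equalizes the distances moved, called *gains*, in the leximin sense.

One axiom is missing from the general theorem. The uniform gains rule can be discontinuous, so that an imperceptible change in one report causes a large change in the allocation. Moulin establishes continuity only for special classes of feasible sets, among them polytopes and strictly convex sets of full dimension. These classes omit sets that combine flat and curved pieces, such as those described by individual capacities together with a quadratic constraint. To my knowledge, it has remained open whether every convex problem admits a continuous rule with the other properties.

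I show that it does. The discontinuity comes from the absolute priority that leximin gives to the agent who gains least, since a tiny advantage for her can displace a large advantage for someone else. It cannot be removed by breaking ties differently. In some problems, no efficient and continuous rule maximizes even the smallest gain.

The *concave gains rules* give up this absolute priority. They maximize the sum of a strictly concave function of the gains. Group strategyproofness survives the change, and continuity holds on every closed convex set. The loss to the agent who gains least can be made arbitrarily small.

### 1.1 Obvious strategyproofness

A strategyproof rule may be of limited use if agents cannot see why honesty is safe. Li (2017) calls a mechanism *obviously strategyproof* if, at the moment an agent considers deviating, the worst that can follow from honesty is at least as good as the best that can follow from the deviation.

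I show that this requirement can be added in every convex problem. In the *clock rule*, each agent says whether she wants more or less than the benchmark. A tentative allocation then moves through the feasible set, and each agent exits when she is satisfied. The difficulty is to steer the allocation so that the outcome is both efficient and continuous. The clock does so by heading in a straight line for an efficient point, and choosing a new line after each exit. It therefore meets the boundary of the feasible set only when it stops.

### 1.2 Other literature

The model contains voting on a line (Black, 1948; Moulin, 1980) and the division of a fixed total (Sprumont, 1991). The closest work is Moulin (2017). The model, the first six axioms below, and the idea of measuring gains inside the box between the benchmark and the peaks are all his. Chen (2026) strengthens Moulin's uniqueness theorem for symmetric division problems. His characterization with continuity is again confined to polytopes and strictly convex sets, and Corollary 1 removes that restriction.

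Separably concave objectives are familiar from bargaining theory (Lensberg, 1987). Erlanson and Flores-Szwagrzak (2015) use them to construct group strategyproof mechanisms for assigning fixed amounts of resources. The contribution of Theorem 1 is that they work under arbitrary convex constraints and deliver continuity there.

The clock is related to the sequential allotment rules of Barberà, Jackson, and Neme (1997), the fixed path rules of Moulin (1999), and the auctions of Milgrom and Segal (2020). Obvious strategyproofness has been studied for single-peaked voting by Bade and Gonczarowski (2017), and for the division of a fixed total by Arribillaga, Massó, and Neme (2023). Theorem 2 covers every convex feasible set.

## 2 Concave Gains Rules

Let $N=\{1,\dots,n\}$ be a set of agents. A *problem* consists of a non-empty closed set $X\subseteq\mathbb R^N$ and a *benchmark* $\omega\in X$. Except in Section 4, $X$ is convex.

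Agent $i$ has a complete and transitive preference $\succeq_i$ over $\mathbb R$ with a peak $p_i$. That is, $a\succ_i b$ whenever $b<a\le p_i$ or $p_i\le a<b$. A *rule* is a map $f:\mathbb R^N\to X$ from profiles of peaks to allocations. (Moulin confines each agent's preference to the projection of $X$ on her coordinate. Theorems 1 and 2 and Proposition 1 hold on that domain with the same proofs.)

For real numbers $a$ and $b$, let $[a,b]$ be the closed interval between them, in either order. For vectors, let $[x,y]=\prod_i[x_i,y_i]$. A permutation $\pi$ of $N$ acts on vectors by permuting coordinates. It is a *symmetry* of the problem if $\pi X=X$ and $\pi\omega=\omega$.

Each axiom is required at every preference profile, with $p$ denoting its peaks. The first two concern welfare and incentives.

**Efficiency:** There is no $y\in X$ such that $y_i\succeq_i f_i(p)$ for all $i$, strictly for some $i$.

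**Strong group strategyproofness:** There are no $M\subseteq N$ and $q\in\mathbb R^N$, with $q_i=p_i$ for $i\notin M$, such that $f_i(q)\succeq_i f_i(p)$ for all $i\in M$, strictly for some $i\in M$.

*Strategyproofness* is the same requirement for coalitions with one member. The next three axioms concern fairness.

**Symmetry:** For every symmetry $\pi$, $f(\pi p)=\pi f(p)$.

**No envy:** If the transposition of $i$ and $j$ is a symmetry, then $f_i(p)\succeq_i f_j(p)$.

**Benchmark guarantee:** For every $i$, $f_i(p)\succeq_i\omega_i$.

These axioms are most demanding when $\omega$ is fixed by every permutation that preserves $X$. Such a benchmark always exists in the relative interior $\operatorname{ri}X$. To find one, average the images of any point of $\operatorname{ri}X$ under these permutations.

**Continuity:** The map $f$ is continuous.

Let $K(p)=X\cap[\omega,p]$. The *gain* of agent $i$ at $x\in K(p)$ is $|x_i-\omega_i|$. The uniform gains rule chooses the point of $K(p)$ that maximizes the smallest gain, then the second smallest, and so on.

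Let $u:[0,\infty)\to\mathbb R$ be continuous, strictly increasing, and strictly concave. The associated *concave gains rule* is
$$f^u(p)=\operatorname*{arg\,max}_{x\in K(p)}W(x),\qquad\text{where } W(x)=\sum_{i\in N}u(|x_i-\omega_i|).$$
The set $K(p)$ is compact and convex, and it contains $\omega$. The function $W$ is strictly concave on $[\omega,p]$. The rule is therefore well-defined.

For an example, let $X=\{x\in\mathbb R^2:x_1+2x_2\le3\}$, $\omega=(0,0)$, and $u(a)=\sqrt a$. At peaks $(5,5)$, the uniform gains rule chooses $(1,1)$, while $f^u$ chooses $(2,\frac12)$. At peaks $(1,5)$, both choose $(1,1)$.

**Theorem 1.** *For every closed convex $X$ and every $\omega\in X$, each concave gains rule satisfies efficiency, strong group strategyproofness, symmetry, no envy, the benchmark guarantee, and continuity.*

All proofs are in the appendix.

The concave gains rules depart from the egalitarian objective. The next result shows that some departure is unavoidable, and that a small one is enough. Let
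$$\mu(p)=\max_{x\in K(p)}\ \min_{i\in N}|x_i-\omega_i|.$$

**Proposition 1.**

*(a) There is a compact convex problem with three agents in which no efficient and continuous rule always chooses a point of $K(p)$ whose smallest gain is $\mu(p)$.*

*(b) Let $\eta>0$ and $u(a)=-e^{-a/\eta}$. In every convex problem and at every $p$, the smallest gain under $f^u$ is at least $\mu(p)-\eta\log n$.*

## 3 Obvious Strategyproofness

A *clock* starting at $\omega$ is a procedure of the following form. Each agent announces a direction: up, down, or stay. A tentative allocation then moves continuously from $\omega$, along a path determined by the announcements and the exits so far. Each agent's coordinate moves only in her announced direction, possibly with pauses. She may exit at any moment, which fixes her coordinate. When the clock stops, the tentative allocation becomes final.

An agent plays *truthfully* if she announces the direction of $p_i$ from $\omega_i$ and exits on reaching $p_i$. A clock *implements* $f$ if truthful play always stops and yields $f(p)$.

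Truthful play is *obviously dominant* if it passes the following test. At any point where a deviation first departs from it, every outcome that can follow truthful play is at least as good for the agent as every outcome that can follow the deviation. This is the criterion of Li (2017), applied in continuous time to plays that stop.

**Obvious strategyproofness:** The rule is implemented by a procedure in which truthful play is obviously dominant.

**Lemma 1.** *In every clock, truthful play is obviously dominant.*

It remains to choose the path. For a sign vector $\sigma\in\{-1,0,1\}^N$, define the closed convex cone
$$O(\sigma)=\{v\in\mathbb R^N:\operatorname{sgn}v_i\in\{0,\sigma_i\}\text{ for all }i\}.$$
Let $R(\sigma)$ be the intersection of $O(\sigma)$ with the recession cone of $X$. Call $\sigma$ *bounded* if $R(\sigma)=\{0\}$. For $z\in X$, the set $(X-z)\cap O(\sigma)$ has recession cone $R(\sigma)$, so it is compact exactly when $\sigma$ is bounded. (For standard facts on recession cones and relative interiors, see Rockafellar, 1970, Sections 6 and 8.)

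For $z\in\operatorname{ri}X$, let $d(z,\sigma)$ be the maximizer of $V(v)=\sum_i\sqrt{|v_i|}$ over
$$\begin{cases}(X-z)\cap O(\sigma)&\text{if $\sigma$ is bounded,}\\ R(\sigma)\cap[-1,1]^N&\text{otherwise.}\end{cases}$$
The maximizer is unique because $V$ is strictly concave on $O(\sigma)$. It is non-zero when $\sigma$ is unbounded.

The clock moves in *legs*. Suppose that a leg starts at $z$, and that $\sigma$ lists the announced directions, with zeros for the agents who have exited. The allocation moves along $z+s\,d(z,\sigma)$ as $s$ increases from $0$. If $\sigma$ is bounded and $s$ reaches $1$, the clock stops. If someone exits before then, a new leg starts from the current point.

Under truthful play, the outcome $g(z,p)$ from a starting point $z\in\operatorname{ri}X$ is given by a recursion. Let $\sigma=\operatorname{sgn}(p-z)$ and $d=d(z,\sigma)$. The time of the first exit is
$$s(z,p)=\min\{(p_i-z_i)/d_i:d_i\ne0\}>0,$$
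where the minimum of the empty set is $\infty$. Then
$$g(z,p)=\begin{cases}z+d&\text{if $\sigma$ is bounded and }s(z,p)\ge1,\\ g\big(z+s(z,p)\,d,\ p\big)&\text{otherwise.}\end{cases}$$

In the second case, the new starting point lies strictly between $z$ and another point of $X$, so it belongs to $\operatorname{ri}X$. It also lies in $[z,p]$, and at least one more agent is at her peak. The recursion therefore ends, and $g(z,p)\in X\cap[z,p]$.

For $\omega\in\operatorname{ri}X$, the *clock rule* is $p\mapsto g(\omega,p)$.

In the example of Section 2 with peaks $(1,5)$, the clock heads for $(2,\frac12)$. Agent 1 exits at $(1,\frac14)$. The second leg ends at $(1,1)$.

**Theorem 2.** *For every closed convex $X$ and every $\omega\in\operatorname{ri}X$, the clock rule satisfies efficiency, strong group strategyproofness, symmetry, no envy, the benchmark guarantee, continuity, and obvious strategyproofness.*

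A *symmetric division problem* is one in which $X$ is closed, convex, invariant under all permutations, and contained in a hyperplane $\{x:\sum_ix_i=\beta\}$, and in which $\omega$ is the equal split. Here peaks are taken in the common projection of $X$.

Chen (2026, Theorem 1) proves the following for every such problem. The uniform gains rule is the only efficient, symmetric, and strategyproof rule under which each agent's share depends on her own preference only through its peak. The equal split belongs to $\operatorname{ri}X$, being the only point of $X$ fixed by all permutations. Theorems 1 and 2 therefore give:

**Corollary 1.** *In every symmetric division problem, the concave gains rules and the clock rule coincide with the uniform gains rule. In particular, the uniform gains rule is continuous and obviously strategyproof in every such problem.*

## 4 Other Feasible Sets

Convexity cannot simply be dropped from Theorem 1. Let $X$ be the union of the segments from $(0,0)$ to $(1,0)$ and from $(0,0)$ to $(0,1)$. At peaks $(a,b)\in(0,1]^2$, the efficient allocations are $(a,0)$ and $(0,b)$. A continuous efficient rule must favor the same agent throughout this connected set of profiles, say agent 1. By continuity it then chooses $(0,0)$ at peaks $(0,1)$, which is inefficient.

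Without continuity, symmetry, and no envy, a weaker condition is both necessary and sufficient. Call $X$ *monotonically connected* if any two of its points are joined by a continuous path in $X$ that is monotone in every coordinate. Such sets are studied by Berens and Hetzelt (1984), who call them $\ell^1$-convex, and by Buhovsky, Solan, and Solan (2016). The set in the previous paragraph is an example.

**Theorem 3.** *For a non-empty compact set $X$, the following are equivalent:*

*(a) $X$ is monotonically connected.*

*(b) For every $\omega\in X$, some efficient rule is implemented by a clock starting at $\omega$.*

*(c) For every $\omega\in X$, some rule satisfies efficiency, strategyproofness, and the benchmark guarantee.*

## 5 Conclusion

Convexity alone is enough for efficiency, fairness, strong group strategyproofness, and continuity to hold together. With a benchmark in the relative interior, which can always be chosen symmetrically, obvious strategyproofness can be added. What must be surrendered is exact maximization of the smallest gain.

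Two questions are not settled here. One is whether continuity and obvious strategyproofness are always compatible with the other axioms when the benchmark lies on the relative boundary. The other is which non-convex sets admit a continuous rule.

## Appendix

The following consequence of single-peakedness is used throughout:
$$b\succeq_i a\quad\Longrightarrow\quad\operatorname{sgn}(b-a)\in\{0,\operatorname{sgn}(p_i-a)\}.\tag{1}$$
Indeed, if the conclusion fails, then $a\ne b$ and $a\in[b,p_i]$, so $a\succ_i b$.

### Proof of Theorem 1

Write $f=f^u$. The benchmark guarantee holds because $f(p)\in[\omega,p]$. Symmetry holds because a symmetry $\pi$ preserves $W$ and maps $K(p)$ onto $K(\pi p)$.

Fix a preference profile with peaks $p$, and let $x=f(p)$. For $y\in X$ and $t\in[0,1]$, write $x^t=(1-t)x+ty\in X$.

**Step 1:** *Suppose that $y\in X\setminus\{x\}$ and that, for each $i$, either $y_i\in[\omega_i,p_i]$ or $y_i\succeq_i x_i$. Then $W(x^t)<W(x)$ for all small $t>0$.*

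If $y_i\in[\omega_i,p_i]$, then $x_i^t\in[\omega_i,p_i]$ for all $t$. If $y_i\succeq_i x_i$, then (1) gives $x_i^t\in[x_i,p_i]\subseteq[\omega_i,p_i]$ for small $t$. Thus $x^t\in K(p)$ for small $t$, and $x$ is the unique maximizer of $W$ on $K(p)$.

**Step 2:** *Efficiency.*

Suppose that $y\in X\setminus\{x\}$ and $y_i\succeq_i x_i$ for all $i$. For small $t>0$, (1) gives $x^t\in[x,p]$. Every gain is then at least as large at $x^t$ as at $x$. This contradicts Step 1.

**Step 3:** *Strong group strategyproofness.*

Let $q_i=p_i$ for $i\notin M$, let $y=f(q)$, and suppose that $y_i\succeq_i x_i$ for all $i\in M$. I show that $y=x$.

First, $x\in K(q)$. For $i\notin M$, we have $x_i\in[\omega_i,p_i]=[\omega_i,q_i]$. For $i\in M$, (1) shows that $y_i$ either equals $x_i$ or lies on the same side of $x_i$ as $p_i$. Since $x_i\in[\omega_i,p_i]$, it follows that $x_i\in[\omega_i,y_i]\subseteq[\omega_i,q_i]$.

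The function $W$ is concave on $K(q)$ and is maximized there at $y$. Hence $W(x^t)\ge W(x)$ for all $t\in[0,1]$. But $y_i\in[\omega_i,p_i]$ for $i\notin M$, and $y_i\succeq_i x_i$ for $i\in M$. By Step 1, $y=x$.

**Step 4:** *No envy.*

Let the transposition $\pi$ of $i$ and $j$ be a symmetry, and suppose that $x_j\succ_i x_i$. By (1), and reversing all signs if necessary, we may assume that $x_i<p_i$ and $x_i<x_j$. Then
$$\omega_j=\omega_i\le x_i<x_j\le p_j.$$
Take $y=\pi x$. For small $t>0$, the point $x^t$ belongs to $K(p)$. It brings the gains of $i$ and $j$ closer together, keeps their sum fixed, and changes no other gain. Strict concavity of $u$ gives $W(x^t)>W(x)$, a contradiction.

**Step 5:** *Continuity.*

Let $p^k\to p$. The sequence $f(p^k)$ is bounded, and each of its cluster points $x'$ belongs to $K(p)$.

For $t\in(0,1)$, the point $w=\omega+t(x-\omega)$ belongs to $X$. Each $w_i$ either equals $\omega_i$ or lies strictly between $\omega_i$ and $p_i$. Hence $w\in K(p^k)$ for large $k$, and so $W(x')\ge W(w)$. Letting $t\to1$ gives $W(x')\ge W(x)$. By uniqueness of the maximizer, $x'=x$. ∎

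### Proof of Proposition 1

(a) Let $\varphi(a)=a-a^2/4$, which is strictly increasing and strictly concave on $[0,2]$. Let $\omega=0$, and let $X$ be the convex hull of
$$\{(0,0,0)\}\ \cup\ \{(\varphi(a),a,2):0\le a\le2\}\ \cup\ \{(\tfrac34,1,3)\}.$$
Every generating point satisfies $x_1=\varphi(x_2)$. Hence every $x\in X$ satisfies $x_1\le\varphi(x_2)$. Equality holds only if $x$ is a convex combination of generating points whose second coordinates all equal $x_2$.

For $0<a<2$, consider the peaks $p^a=(1,a,3)$. Every $x\in K(p^a)$ satisfies $x_1\le\varphi(x_2)\le\varphi(a)$. The point $(\varphi(a),a,2)$ belongs to $K(p^a)$ and has smallest gain $\varphi(a)$. Thus $\mu(p^a)=\varphi(a)$, and any point of $K(p^a)$ that attains this value has $x_1=\varphi(a)$ and $x_2=a$.

For $a\ne1$, this forces $x_3=2$. For $a=1$, it gives $x_3\in[2,3]$, and efficiency forces $x_3=3$. The rule is therefore discontinuous at $p^1$.

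(b) Let $m$ be the smallest gain at $f^u(p)$. Comparing $f^u(p)$ with a point that attains $\mu(p)$ gives
$$-e^{-m/\eta}\ \ge\ W(f^u(p))\ \ge\ -n\,e^{-\mu(p)/\eta}.$$
Taking logarithms yields $m\ge\mu(p)-\eta\log n$. ∎

### Proof of Lemma 1

A deviation can first depart from truthful play in three ways.

First, the agent may announce a false direction. If $p_i=\omega_i$, truthful play gives her the peak. Otherwise, the deviation gives her $\omega_i$ or a point on the far side of $\omega_i$ from $p_i$, while truthful play gives her a point of $[\omega_i,p_i]$.

Second, she may exit at a point $z_i$ short of her peak. The deviation gives her $z_i$, while truthful play gives her a point of $[z_i,p_i]$.

Third, she may fail to exit on reaching her peak. Truthful play then gives her the peak.

In each case, every truthful outcome is at least as good as every outcome of the deviation. ∎

The proof of Theorem 2 uses three properties of the direction $d$.

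**Lemma 2.** *Let $z\in\operatorname{ri}X$, and let $\sigma$ and $\rho$ be sign vectors.*

*(a) If $O(\rho)\subseteq O(\sigma)$ and $d(z,\sigma)\in O(\rho)$, then $\rho$ is bounded if and only if $\sigma$ is bounded, and $d(z,\rho)=d(z,\sigma)$.*

*(b) The map $d(\cdot,\sigma)$ is continuous on $\operatorname{ri}X$, and the set $\{i:d_i(z,\sigma)\ne0\}$ does not depend on $z$.*

*(c) If $\sigma$ is bounded and $x=z+d(z,\sigma)$, then $X\cap(x+O(\sigma))=\{x\}$.*

*Proof.* (a) If $\sigma$ is bounded, then so is $\rho$. If $\sigma$ is unbounded, then $d(z,\sigma)$ is a non-zero element of $R(\rho)$, so $\rho$ is unbounded. In either case, $d(z,\rho)$ maximizes $V$ over a smaller set that still contains $d(z,\sigma)$.

(b) If $\sigma$ is unbounded, $d(z,\sigma)$ does not depend on $z$. Let $\sigma$ be bounded, and write $d=d(z,\sigma)$. Let $L$ be the linear space parallel to the affine hull of $X$.

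I claim that $d_i\ne0$ if and only if $v_i\ne0$ for some $v\in L\cap O(\sigma)$. This condition does not involve $z$. It is necessary because $d\in L\cap O(\sigma)$. Conversely, let $v$ be such a vector. Because $z\in\operatorname{ri}X$, we may scale $v$ so that $z+v\in X$. If $d_i=0$, then for small $t>0$,
$$V\big((1-t)d+tv\big)\ \ge\ (1-t)V(d)+\sqrt{t|v_i|}\ >\ V(d).$$
This contradicts the definition of $d$, and proves the claim.

For continuity, let $z^k\to z$ in $\operatorname{ri}X$ and let $d^k=d(z^k,\sigma)$. The sequence $d^k$ is bounded, since otherwise a subsequence of $d^k/\|d^k\|$ would converge to a non-zero element of $R(\sigma)$. Each cluster point $d'$ belongs to $(X-z)\cap O(\sigma)$.

For $t\in(0,1)$ we have $z+td\in\operatorname{ri}X$. The points $z^k+td$ lie in the affine hull of $X$ and converge to $z+td$, so they belong to $X$ for large $k$. Hence $V(d')\ge V(td)$. Letting $t\to1$ gives $d'=d$.

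(c) If $x+v\in X$ for a non-zero $v\in O(\sigma)$, then $d(z,\sigma)+v$ belongs to $(X-z)\cap O(\sigma)$ and has a larger value of $V$. This is a contradiction. ∎

### Proof of Theorem 2

The benchmark guarantee holds because $g(\omega,p)\in[\omega,p]$. Obvious strategyproofness follows from Lemma 1.

If $\pi X=X$, uniqueness of maximizers gives $d(\pi z,\pi\sigma)=\pi d(z,\sigma)$. Hence $g(\pi z,\pi p)=\pi g(z,p)$, which proves symmetry.

Call an agent *active* at $(z,p)$ if $z_i\ne p_i$.

**Step 1:** *Efficiency.*

Let $x=g(\omega,p)$, and let $\sigma$ be the sign vector of the last leg. Then $p-x\in O(\sigma)$. If $y\in X$ and $y_i\succeq_i x_i$ for all $i$, then (1) gives $y-x\in O(\sigma)$. By Lemma 2(c), $y=x$.

**Step 2:** *No envy.*

Let the transposition of $i$ and $j$ be a symmetry, and let $x=g(\omega,p)$. If $x_i=p_i$, there is nothing to prove. Otherwise, reversing all signs if necessary, assume that $\omega_i\le x_i<p_i$. It suffices to show that $x_j\le x_i$.

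If $p_j\le\omega_j$, then $x_j\le\omega_j=\omega_i\le x_i$. If $p_j>\omega_j$, both agents announce up, and $i$ never exits. On any leg that starts with $z_i=z_j$ and $\sigma_i=\sigma_j$, the transposition fixes $z$ and $\sigma$, so $d_i=d_j$. The two coordinates therefore move together until $j$ exits or the clock stops. After $j$ exits, her coordinate is fixed and that of $i$ can only rise. Thus $x_j\le x_i$.

**Step 3:** *Strong group strategyproofness.*

Fix a preference profile with peaks $p$. Let $z\in\operatorname{ri}X$, $x=g(z,p)$, and $y=g(z,q)$. Suppose that
$$y_i\succeq_i x_i\quad\text{whenever } q_i\ne p_i.\tag{2}$$
I show that $y=x$, by induction on the number of agents active at $(z,p)$.

Let $\sigma=\operatorname{sgn}(p-z)$, $\tau=\operatorname{sgn}(q-z)$, and $J=\{i:\sigma_i\ne\tau_i\}$. For $i\in J$ we have $q_i\ne p_i$, and I claim that $x_i=y_i=z_i$. If $\sigma_i=0$, then $x_i=z_i=p_i$, and (2) gives $y_i=p_i$. If $\sigma_i=1$, then $y_i\le z_i\le x_i\le p_i$, and (2) gives $y_i=x_i$. The case $\sigma_i=-1$ is the same with signs reversed.

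Each run has a first leg of positive duration, and coordinates move monotonically. Therefore $d_i(z,\sigma)=d_i(z,\tau)=0$ for $i\in J$. Let $\rho$ agree with $\sigma$ outside $J$ and vanish on $J$. Apply Lemma 2(a) to $(\sigma,\rho)$ and to $(\tau,\rho)$. It shows that the two first legs have a common direction $d$, and that $\sigma$ and $\tau$ are both bounded or both unbounded.

Let $a$ and $b$ be the durations of the first legs under $p$ and $q$. They equal $s(z,p)$ and $s(z,q)$, truncated at $1$ in the bounded case.

If $a<b$, some agent $i$ with $d_i\ne0$ has $x_i=p_i=z_i+ad_i$. Under $q$ her coordinate moves past $p_i$. Thus $q_i\ne p_i$ and $x_i\succ_i y_i$, contrary to (2).

If $b<a$, some agent $i$ with $d_i\ne0$ has $y_i=q_i=z_i+bd_i$. Under $p$ her coordinate moves past $y_i$ without passing $p_i$. Again $q_i\ne p_i$ and $x_i\succ_i y_i$, contrary to (2).

Hence $a=b$. One possibility is that both runs stop at $z+d$, which is what happens when no agent is active. Otherwise both restart from $z+ad$, where fewer agents are active under $p$, and the induction hypothesis gives $y=x$.

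**Step 4:** *Continuity.*

I prove the following statement by induction on $m$. If $(z^k,p^k)\to(z,p)$ in $\operatorname{ri}X\times\mathbb R^N$, and at most $m$ agents are active at each $(z^k,p^k)$, then $g(z^k,p^k)\to g(z,p)$. For $m=0$, we have $g(z^k,p^k)=z^k\to z=g(z,p)$. The case $m=n$ gives continuity.

Let $m\ge1$. There are finitely many sign vectors, so we may assume that $\operatorname{sgn}(p^k-z^k)=\sigma$ for all $k$. Let $\rho=\operatorname{sgn}(p-z)$, and note that $O(\rho)\subseteq O(\sigma)$.

By Lemma 2(b), the vectors $d^k=d(z^k,\sigma)$ converge to $d=d(z,\sigma)$ and have the same set $I$ of non-zero coordinates as $d$. Consequently,
$$s^k:=s(z^k,p^k)\ \longrightarrow\ s:=\min_{i\in I}\frac{p_i-z_i}{d_i}\in[0,\infty].$$

Suppose first that $s=0$. For large $k$, the $k$-th run restarts at $z^k+s^kd^k$ with at most $m-1$ active agents. These points converge to $z$, so the induction hypothesis gives the result.

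Now suppose that $s>0$. Then $p_i\ne z_i$ for every $i\in I$, so $d\in O(\rho)$. By Lemma 2(a), the run from $(z,p)$ starts in direction $d$, and $\rho$ is bounded if and only if $\sigma$ is. In particular, $s(z,p)=s$. Two cases remain.

If $\sigma$ is unbounded or $s<1$, the run from $(z,p)$ restarts at $z+sd\in\operatorname{ri}X$. For large $k$, the $k$-th run restarts at $z^k+s^kd^k$ with at most $m-1$ active agents. These points converge to $z+sd$, and the induction hypothesis again gives the result.

If $\sigma$ is bounded and $s\ge1$, then $g(z,p)=x$, where $x=z+d$. The first leg of the $k$-th run ends at $w^k=z^k+\min\{s^k,1\}\,d^k$, and $w^k\to x$. Moreover,
$$g(z^k,p^k)\in X\cap[w^k,p^k]\subseteq X\cap\big(w^k+O(\sigma)\big).$$
The outcomes form a bounded sequence, and every cluster point belongs to $X\cap(x+O(\sigma))$. By Lemma 2(c), this set is $\{x\}$. Hence $g(z^k,p^k)\to g(z,p)$. ∎

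### Proof of Theorem 3

*(a) implies (b).* For each $z\in X$ and each sign vector $\sigma$, fix a point $t$ that maximizes $\sum_i|t_i-z_i|$ over $X\cap(z+O(\sigma))$. Also fix a monotone path in $X$ from $z$ to $t$. Let a leg that starts at $z$ with sign vector $\sigma$ follow this path. The clock stops if it reaches $t$, and starts a new leg after any earlier exit.

Truthful play ends after at most $n+1$ legs. On the last leg, the choice of $t$ gives $X\cap(t+O(\sigma))=\{t\}$. Efficiency follows as in Step 1 of the proof of Theorem 2.

*(b) implies (c).* Truthful play yields a point of $[\omega,p]$, which gives the benchmark guarantee. Playing truthfully for a false peak is a deviation, so Lemma 1 gives strategyproofness.

*(c) implies (a).* The benchmark guarantee forces $f(p)\in[\omega,p]$. This is because any point outside $[\omega_i,p_i]$ is worse than $\omega_i$ for some preference with peak $p_i$.

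Suppose that distinct $x,y\in X$ satisfy $X\cap[x,y]=\{x,y\}$. Take $\omega=x$, and let $f$ be as in (c). Efficiency gives $f(y)=y$.

Choose $i$ with $x_i\ne y_i$. Let $p$ agree with $y$, except that $p_i=(x_i+2y_i)/3$. Then $X\cap[x,p]=\{x\}$, so $f(p)=x$. If agent $i$ ranks points by their distance from $p_i$, she prefers $y_i$ to $x_i$, and she gains by reporting $y_i$. This contradicts strategyproofness.

Thus, for all distinct $x,y\in X$, the box $[x,y]$ contains a third point $z\in X$. Equivalently, $\|x-y\|_1=\|x-z\|_1+\|z-y\|_1$. Menger (1928) proved that if any two distinct points of a complete metric space have a third point metrically between them, then any two points are joined by a path whose length equals their distance. A path with this property in the $\ell^1$ norm is monotone in every coordinate. Hence $X$ is monotonically connected. ∎

## References

Arribillaga, R. P., J. Massó, and A. Neme (2023): "All Sequential Allotment Rules Are Obviously Strategy-Proof," *Theoretical Economics*, 18, 1023–1061.

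Bade, S., and Y. A. Gonczarowski (2017): "Gibbard-Satterthwaite Success Stories and Obvious Strategyproofness," *Proceedings of the ACM Conference on Economics and Computation*.

Barberà, S., M. O. Jackson, and A. Neme (1997): "Strategy-Proof Allotment Rules," *Games and Economic Behavior*, 18, 1–21.

Berens, H., and L. Hetzelt (1984): "Die metrische Struktur der Sonnen in $\ell_\infty(n)$," *Aequationes Mathematicae*, 27, 274–287.

Black, D. (1948): "On the Rationale of Group Decision-Making," *Journal of Political Economy*, 56, 23–34.

Buhovsky, L., E. Solan, and O. N. Solan (2016): "Monovex Sets," arXiv:1609.08844.

Chen, S. (2026): "Individual Incentives and Uniform Gains under Symmetric Constraints," arXiv:2611.12151, version of November 9, 2026.

Erlanson, A., and K. Flores-Szwagrzak (2015): "Strategy-Proof Assignment of Multiple Resources," *Journal of Economic Theory*, 159, 137–162.

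Lensberg, T. (1987): "Stability and Collective Rationality," *Econometrica*, 55, 935–961.

Li, S. (2017): "Obviously Strategy-Proof Mechanisms," *American Economic Review*, 107, 3257–3287.

Menger, K. (1928): "Untersuchungen über allgemeine Metrik," *Mathematische Annalen*, 100, 75–163.

Milgrom, P., and I. Segal (2020): "Clock Auctions and Radio Spectrum Reallocation," *Journal of Political Economy*, 128, 1–31.

Moulin, H. (1980): "On Strategy-Proofness and Single Peakedness," *Public Choice*, 35, 437–455.

Moulin, H. (1999): "Rationing a Commodity along Fixed Paths," *Journal of Economic Theory*, 84, 41–72.

Moulin, H. (2017): "One-Dimensional Mechanism Design," *Theoretical Economics*, 12, 587–619.

Rockafellar, R. T. (1970): *Convex Analysis*, Princeton University Press.

Sprumont, Y. (1991): "The Division Problem with Single-Peaked Preferences: A Characterization of the Uniform Allocation Rule," *Econometrica*, 59, 509–519.
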